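\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}

\begin{document}

\title{Integers represented by families of binomial forms:\\
a proof without linear forms in logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fouvry and Waldschmidt counted the integers represented by a family of forms
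$aX^d+bY^d$ of unbounded degree, and bounded the number of representations of a
given integer, when the coefficients are at most $\exp(\eta d/\log d)$ for a
small constant $\eta$. Their proof depends on a lower bound for linear forms in
logarithms. We replace this tool by a short direct argument, which uses the box
principle, a Vandermonde determinant and one residue. The theorem follows for all
coefficients of size $\exp(o(d))$, with the bound $O(|m|^\epsilon)$ for the number
of representations of $m\ne0$.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $a$, $b$ be nonzero integers and let $d\ge3$. By a theorem of Stewart and Xiao
\cite{SX}, the form $F_{a,b,d}(X,Y)=aX^d+bY^d$ takes asymptotically
$C_{a,b}N^{2/d}$ values in $[-N,N]$ at integer points, for some $C_{a,b}>0$.
Fouvry and Waldschmidt \cite{FW2} extended this result to infinite families of such
forms. The purpose of this note is to give a simpler proof of their theorem.

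We keep their notation. For each $d\ge3$ we are given a finite set $\calE_d$ of
pairs of nonzero integers, and we put
$\calF_d=\{F_{a,b,d}\mid (a,b)\in\calE_d\}$ and $\calF=\bigcup_{d\ge3}\calF_d$.
The representations of an integer $m$ in degree at least $d$ form the set
$$
\begin{aligned}
\calG_{\ge d}(m)=\bigl\{(n,a,b,x,y)\;\mid\;& n\ge d,\ (a,b)\in\calE_n,\ (x,y)\in\Z^2,\\
&\max\{|x|,|y|\}\ge2,\ ax^n+by^n=m\bigr\},
\end{aligned}
$$
and the integers to be counted form the set
$$
\calR_{\ge d}(N)=\{m\in\Z\mid |m|\le N,\ \calG_{\ge d}(m)\ne\emptyset\}.
$$
Throughout, any two distinct pairs $(a,b)$ and $(a',b')$ of $\calE_d$ are subject
to the conditions

\medskip
(C1) \emph{$a/a'$ and $b/b'$ are not both $d$--th powers in $\Q$,}

\smallskip
(C2) \emph{$a/b'$ and $b/a'$ are not both $d$--th powers in $\Q$.}

\medskip\noindent
Two quantities enter the error term. The first is the exponent $\vartheta_d<2/d$ of
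\cite[(2.1)]{FW1}:
$$
\vartheta_d=
\begin{cases}
\frac{24\sqrt3+73}{60\sqrt3+73}&\text{if } d=3,\\[3pt]
\frac{2\sqrt d+9}{4d\sqrt d-6\sqrt d+9}&\text{if } 4\le d\le20,\\[3pt]
\frac1{d-1}&\text{if } d\ge21.
\end{cases}
$$
The second is the least integer $d^\dag>d$ with $\calF_{d^\dag}\ne\emptyset$. If
there is none, we read $2/d^\dag$ as $0$. Finally, $\calA_d$ denotes the largest of
the numbers $|a|$, $|b|$ for $(a,b)\in\calE_d$, with $\calA_d=1$ when $\calE_d$ is
empty.

\begin{theorem}\label{Th:main}
Assume {\rm (C1)}, {\rm (C2)} and one of the following two hypotheses.
\begin{itemize}
\item {\rm General case:} $\log\calA_d=o(d)$ as $d\to\infty$.
\item {\rm Positive definite case:} all the forms of $\calF$ are positive definite,
and $\log(\sharp\calE_d+1)=o(d)$ as $d\to\infty$.
\end{itemize}
Let $d\ge3$ and $\epsilon>0$. Then the following assertions hold, with implied
constants depending only on $\calF$, $d$ and $\epsilon$.

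\smallskip\noindent
(a) For each integer $m\ne0$ the set $\calG_{\ge d}(m)$ is finite, and
$$
\sharp\calG_{\ge d}(m)=O(|m|^\epsilon).
$$
(b) As $N\to\infty$,
$$
\sharp\calR_{\ge d}(N)=\Biggl(\sum_{(a,b)\in\calE_d}C_{a,b}\Biggr)N^{2/d}
+O\Bigl(N^{\max\{\vartheta_d+\epsilon,\,2/d^\dag\}}\Bigr).
$$
(c) Here $C_{a,b}=A_FW_F$, where $F=F_{a,b,d}$, where $A_F$ is the area of the
plane region $|F(x,y)|\le1$, and where $W_F$ is the rational number given by
\eqref{E:W}.
\end{theorem}

\begin{remark}
The general case in \cite[Theorem 1.3]{FW2} assumes
$\calA_d\le\exp(\eta d/\log d)$ for large $d$, with $\eta=2^{-81}3^{-16}$. This
implies our hypothesis, whatever the value of $\eta$. The positive definite case is
\cite[Theorem 1.1]{FW2}. In both statements the bound in (a) is
$O(|m|^{(1/d)+\epsilon})$, so Theorem \ref{Th:main} contains them.
\end{remark}

The difficulty is to prevent forms of very large degree from taking small nonzero
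values. In \cite{FW2} this is done with the lower bound for linear forms in
logarithms of \cite[Corollary 9.22]{W}, whose proof requires interpolation
determinants and a multiplicity estimate. The count then goes through a notion of
regular family. The sequel \cite{FW3} also relies on linear forms in logarithms.
Here we prove from scratch that a nonzero value satisfies
\begin{equation}\label{E:key}
|ax^d+by^d|\ge\max\{|x|,|y|\}^{d/2}
\end{equation}
once $d$ exceeds an absolute multiple of $\log(2\max\{|a|,|b|\})$
(Proposition \ref{P:dioph}). A single convergent series then disposes of all the
large degrees, for (a) and (b) at the same time. Finitely many forms remain, and
only for these do we quote earlier results (\S\ref{S:fixed}).

The inequality \eqref{E:key} itself is known. It follows, with a much better
numerical constant than ours, from estimates for two logarithms such as those of
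\cite{LMN}; see \cite{Mi2} and the survey \cite{Bu}. Roots of high order have also
been approximated without linear forms in logarithms, by Bombieri \cite{Bo} and
Bombieri--Cohen \cite{BC} with an equivariant Thue--Siegel principle, and by
Calegari, Dimitrov and Tang \cite{CDT} with arithmetic holonomy bounds. We need
none of these methods. The ideas that we do borrow are classical. Polynomials with
exponents $rd+s$, $s$ small, studied near the point $1$, occur in Mahler's work on
binomial equations \cite{Ma}. The scheme which goes from the Thue--Siegel lemma to
an estimate for a first nonzero derivative is Gel'fond's \cite{Ge}, and the use of
binomial coefficients in place of powers is Fel'dman's (see \cite[\S1]{Bu}). Shorey
\cite{Sh} observed that one gains when the numbers involved are close to $1$, and
Mignotte \cite{Mi1} used an auxiliary polynomial to keep an algebraic number away
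from $1$. Our contribution is to arrange these ideas so that one polynomial in one
variable, examined at the two points $x/y$ and $1$, is enough.

\section{Binomial forms of a given degree and their isomorphisms}\label{S:fixed}

Two binary forms $F$ and $G$ are \emph{isomorphic} if $G=F\circ\gamma$ for some
$\gamma\in{\rm GL}(2,\Q)$. We write $\calV_F(N)=F(\Z^2)\cap[-N,N]$. For
$F=F_{a,b,d}$, let $w=1$ if $d$ is odd and $w=1/4$ if $d$ is even, and put
\begin{equation}\label{E:W}
W_F=
\begin{cases}
w\Bigl(1-\dfrac1{2|uv|}\Bigr)&\text{if $a/b=(u/v)^d$ with coprime integers $u$, $v$,}\\[6pt]
w&\text{if $a/b$ is not a $d$--th power in $\Q$.}
\end{cases}
\end{equation}
The next proposition lists all that we take from the literature. The sources treat
arbitrary forms with nonzero discriminant, and we state the binomial case.

\begin{proposition}\label{P:fixed}
Let $F$ and $G$ be binomial forms of degree $d\ge3$ with nonzero integer
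coefficients, and let $\epsilon>0$.

\smallskip\noindent
{\rm (i) (\cite[Theorem 1.1 and Corollary 1.3]{SX})} We have
$$
\sharp\calV_F(N)=A_FW_FN^{2/d}+O_{F,\epsilon}(N^{\vartheta_d+\epsilon}).
$$
{\rm (ii) (\cite[Theorem 1.1]{FW1})} If $F$ and $G$ are not isomorphic, then
$$
\sharp\bigl(\calV_F(N)\cap\calV_G(N)\bigr)=O_{F,G,\epsilon}(N^{\vartheta_d+\epsilon}).
$$
{\rm (iii) (\cite{BS}, \cite{St})} For $m\ne0$, the equation $F(x,y)=m$ has
$O_{d,\epsilon}(|m|^\epsilon)$ solutions in $\Z^2$.
\end{proposition}

In (i), the exponent of \cite{SX} is at most $\vartheta_d$, as noted in
\cite[\S2.1]{FW1}. In (iii), the published bound is $O(d^{1+\omega(m)})$ for the
coprime solutions, where $\omega(m)$ counts the prime divisors of $m$, and one sums
over the possible values of $\gcd(x,y)$; see \cite[\S2]{SX}. The items (i) and (ii)
also underlie the proof in \cite{FW2}. Some form of Thue's theorem, such as (iii),
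is unavoidable, since (a) asserts finiteness already for a family with one element.

\begin{lemma}\label{L:iso}
Under {\rm (C1)} and {\rm (C2)}, distinct forms of $\calF_d$ are not isomorphic.
\end{lemma}

\begin{proof}
Suppose that $aU^d+bV^d=a'X^d+b'Y^d$, where $U$ and $V$ are independent linear
forms in $X$, $Y$ over $\Q$. The Hessian of $F_{a,b,d}$ is
$d^2(d-1)^2ab(XY)^{d-2}$. Taking Hessians on both sides, we see that $(UV)^{d-2}$
is a nonzero constant multiple of $(XY)^{d-2}$. As $d\ge3$, the pair $(U,V)$ is
$(uX,vY)$ or $(uY,vX)$ with $u,v\in\Q^\times$. Hence $(au^d,bv^d)$ is $(a',b')$ or
$(b',a')$. For distinct pairs of $\calE_d$, this is excluded by (C1) and (C2)
respectively.
\end{proof}

\section{On the values of the forms of large degree}\label{S:large}

The forms of large degree are negligible, even when their values are counted with
multiplicity.

\begin{theorem}\label{Th:large}
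Let $\calF$ be as in Theorem \ref{Th:main} and let $\epsilon>0$. For every
sufficiently large integer $d_1$, we have, for $N\ge1$,
$$
\sum_{0<|m|\le N}\sharp\calG_{\ge d_1}(m)=O_{\calF,\epsilon}(N^\epsilon).
$$
\end{theorem}

The proof is in \S\ref{S:proofs}. A variant of the examples of \cite{FW2} shows
that the hypothesis $\log\calA_d=o(d)$ cannot be relaxed to
$\log\calA_d\le\eta d$, however small $\eta>0$ is. Indeed, for $\eta<\log2$ the sets
$\calE_n=\{(1,b)\mid 1\le b\le\rme^{\eta n}\}$ satisfy (C1) and (C2). With
$N=2^{n+1}$, the values $2^n+b$ give $\gg N^{\eta/\log2}$ elements of
$\calR_{\ge d}(N)$ for all $n\ge d$. So Theorem \ref{Th:large} fails for this
family, and so does Theorem \ref{Th:main} (b) when $2/d<\eta/\log2$.

\section{A diophantine inequality}\label{S:dioph}

\begin{proposition}\label{P:dioph}
Let $a$, $b$ be nonzero integers, let $\calA=\max\{|a|,|b|\}$, and let $d$ be an
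integer with
\begin{equation}\label{E:hyp}
d\ge2^{645}\log(2\calA).
\end{equation}
Then \eqref{E:key} holds for all $(x,y)\in\Z^2$ such that $ax^d+by^d\ne0$.
\end{proposition}

The value of the constant plays no role in Theorem \ref{Th:main}. The idea is the
following. In a counterexample, $\alpha=x/y$ is close to $1$, and $\alpha^d$ is
extremely close to a fraction of small height. So for small $s$ the powers
$\alpha^{rd+s}$ are very close to fractions with a small common denominator. This
yields a polynomial with few terms and moderate integer coefficients which almost
has a zero of high order at $\alpha$. Its first nonzero Taylor coefficient at the
nearby point $1$ is then too small to be an integer.

We use the simplest case of the Thue--Siegel lemma.

\begin{lemma}\label{L:siegel}
Let $J$ and $U$ be positive integers. Any $J$ linear forms in $2J$ variables, with
integer coefficients of absolute value at most $U$, have a common zero in
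$\Z^{2J}\setminus\{0\}$ with coordinates of absolute value at most $2JU$.
\end{lemma}

\begin{proof}
Put $B=2JU$. On $\{0,\dots,B\}^{2J}$, each form takes its values in an interval of
length $B^2$. Since $(B^2+1)^J<(B+1)^{2J}$, two distinct points give the same
values to all the forms. Take their difference.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:dioph}]
If $ax^d$ and $by^d$ are not of opposite signs, or if $|x|=|y|$, the nonzero
integer $ax^d+by^d$ has absolute value at least $\max\{|x|,|y|\}^d$. So if the
proposition is false, then after changing signs and possibly exchanging the two
terms we have
$$
|ax^d-by^d|<x^{d/2}\quad\text{with}\quad a,b\ge1,\quad x>y\ge1.
$$
Define $\alpha$, $t$ and $\lambda$ by
$$
\alpha=x/y=1+t,\qquad \lambda\alpha^d=b/a.
$$
Then $|\lambda-1|<x^{-d/2}\le1/2$, hence $\alpha^d\le2\calA$. From \eqref{E:hyp}
and the inequality $\rme^u-1\le2u$ for $0\le u\le1$, we get
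\begin{equation}\label{E:t}
1/x<1/y\le t\le2^{-644}.
\end{equation}
Let $R$ be the least positive integer with $t^{-R}\ge x^3$. Since $t^{-1}<x$, it
satisfies
\begin{equation}\label{E:R}
x^3\le t^{-R}<x^4.
\end{equation}
We also put
$$
k=\lfloor d/22\rfloor,\qquad J=Rk,\qquad D=Rd.
$$
By \eqref{E:hyp} we have $22k\le d\le23k$ and $\calA\le2^d$. In particular
$|\lambda-1|\le x^{-11k}$.

\medskip\noindent
\emph{Step 1: the point $\alpha$.}
With $2J$ unknown integers $c_{r,s}$, indexed by $0\le r<R$ and $0\le s<2k$, form
the polynomials
$$
P(z)=\sum_{r,s}c_{r,s}z^{rd+s},\qquad Q(z)=\sum_{r,s}c_{r,s}\lambda^rz^{rd+s}.
$$
The exponents $rd+s$ are distinct and less than $D$. By the definition of
$\lambda$,
$$
\frac{\alpha^j}{j!}\,Q^{(j)}(\alpha)
=\sum_{r,s}c_{r,s}\binom{rd+s}{j}\Bigl(\frac ba\Bigr)^r\Bigl(\frac xy\Bigr)^s.
$$
After multiplication by $a^Ry^{2k}$, this is a linear form in the $c_{r,s}$ whose
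coefficients are integers bounded by $2^D\calA^Rx^{2k}\le4^Dx^{2k}$. Apply
Lemma \ref{L:siegel} to the forms with $0\le j<J$. We obtain integers $c_{r,s}$,
not all zero, such that $(z-\alpha)^J$ divides $Q(z)$ and
$$
\sum_{r,s}|c_{r,s}|\le(2J)^2\,4^Dx^{2k}\le8^Dx^{2k},
$$
since $(2J)^2\le4^J\le2^D$. As $0<\lambda\le2$, we have $\lambda^r\le2^r$ and
$|\lambda^r-1|\le2^r|\lambda-1|$. Moreover $2^R3^D\le4^D$. With $M=2^{5D}x^{2k}$,
it follows that
\begin{equation}\label{E:PQ}
|Q(z)|\le M\quad\text{and}\quad|P(z)-Q(z)|\le Mx^{-11k}\qquad\text{for }|z|\le3.
\end{equation}

\medskip\noindent
\emph{Step 2: the point $1$.}
Let $K\ge0$ be the order of $P$ at $1$. Then $p=P^{(K)}(1)/K!$ is a nonzero
integer. We have $K<2J$. Otherwise, applying $(z\,\rmd/\rmd z)^j$ to $P$ at $z=1$
would give $\sum_{r,s}c_{r,s}(rd+s)^j=0$ for $0\le j<2J$, and this Vandermonde
system has only the zero solution.

\medskip\noindent
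\emph{Step 3: a residue.}
Let $\Omega(z)=(z-1)^{K+1}(z-\alpha)^J$. The residue of $P/\Omega$ at $1$ is
$p/(-t)^J$, and $Q/\Omega$ has no pole in $\mathbb{C}\setminus\{1\}$. Writing
$P=(P-Q)+Q$, we find
$$
\frac p{(-t)^J}
=\frac1{2\pi i}\int_{|z-1|=t/2}\frac{P(z)-Q(z)}{\Omega(z)}\,\rmd z
+\frac1{2\pi i}\int_{|z-1|=2}\frac{Q(z)}{\Omega(z)}\,\rmd z.
$$
Both circles lie in the disc $|z|\le3$. We have $|z-\alpha|\ge t/2$ on the first
and $|z-\alpha|\ge1$ on the second. Multiplying by $t^J$ and using \eqref{E:PQ}, we
obtain
$$
1\le|p|\le M\bigl(2^{K+J}\,t^{-K}x^{-11k}+t^J\bigr).
$$
Here $K+J<3J\le D$, while \eqref{E:R} gives $t^{-K}\le t^{-2Rk}\le x^{8k}$ and
$t^J\le x^{-3k}$. Therefore
$$
1\le2^{5D}x^{2k}\,(2^D+1)\,x^{-3k}\le2^{7D}x^{-k}.
$$
Since $D\le23Rk$, this means that $x\le2^{161R}$. Now \eqref{E:R} yields
$t^{-R}<x^4\le2^{644R}$, that is $t>2^{-644}$. This contradicts \eqref{E:t}.
\end{proof}

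\section{Proof of Theorems \ref{Th:large} and \ref{Th:main}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{Th:large}]
In both cases of Theorem \ref{Th:main} we have $\sharp\calE_n\le\rme^{o(n)}$; in
the general case this comes from $\sharp\calE_n\le4\calA_n^2$. In both cases, too,
there is $n_0\ge3$ such that the nonzero values of the forms of $\calF_n$, for
$n\ge n_0$, satisfy
$$
|ax^n+by^n|\ge h^{n/2},\qquad\text{where } h=\max\{|x|,|y|\}.
$$
This is clear for positive definite forms, and it follows from
Proposition \ref{P:dioph} in the general case.

Let $d_1\ge\max\{n_0,6/\epsilon\}$. Each $h\ge2$ arises from $8h$ pairs $(x,y)$,
and for $n\ge d_1$ we have $h^{3-\epsilon n/2}\le2^{3-\epsilon n/2}$. Hence
$$
\sum_{m\ne0}\frac{\sharp\calG_{\ge d_1}(m)}{|m|^\epsilon}
\le\sum_{n\ge d_1}\sharp\calE_n\sum_{h\ge2}8h^{1-\epsilon n/2}
\le64\sum_{n\ge3}\frac{\sharp\calE_n}{2^{\epsilon n/2}}\sum_{h\ge2}\frac1{h^2}<\infty.
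$$
The sum in the theorem is at most $N^\epsilon$ times the left--hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
Fix $d_1>d$ for which Theorem \ref{Th:large} holds. The family $\calF$ has only
finitely many forms of degree less than $d_1$.

Each of them represents $m\ne0$ in $O(|m|^\epsilon)$ ways, by
Proposition \ref{P:fixed} (iii). Theorem \ref{Th:large} with $N=|m|$ gives the same
bound for all the other forms together. This proves (a).

We turn to $\calR_{\ge d}(N)$. By Theorem \ref{Th:large}, the forms of degree at
least $d_1$ contribute $O(N^\epsilon)$ elements, including possibly $0$. The forms
of degree $n$ with $d<n<d_1$ have $n\ge d^\dag$, so they contribute
$O(N^{2/d^\dag})$ elements, by Proposition \ref{P:fixed} (i) and the inequality
$\vartheta_n<2/n$. For the forms of degree $d$, the condition
$\max\{|x|,|y|\}\ge2$ removes at most nine values from each set $\calV_F(N)$.
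Finally,
$$
0\le\sum_{F\in\calF_d}\sharp\calV_F(N)-\sharp\bigcup_{F\in\calF_d}\calV_F(N)
\le\sum_{\substack{F,G\in\calF_d\\F\ne G}}\sharp\bigl(\calV_F(N)\cap\calV_G(N)\bigr),
$$
and the last sum is $O(N^{\vartheta_d+\epsilon})$ by Lemma \ref{L:iso} and
Proposition \ref{P:fixed} (ii). Thus
$$
\sharp\calR_{\ge d}(N)=\sum_{F\in\calF_d}\sharp\calV_F(N)
+O\bigl(N^{\vartheta_d+\epsilon}+N^{2/d^\dag}\bigr),
$$
and Proposition \ref{P:fixed} (i) gives (b) and (c).
\end{proof}

\end{document}
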